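\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{(#1)}\ }
\setlist[enumerate]{label={\rm(\roman*)}}
\setlist[itemize]{label=$\triangleright$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
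\end{center}

\begin{flushleft}
{\Large\bf Canonical systems with discrete spectrum:\\[1mm] sharp inequalities}\\[6mm]
{\small\textbf{Abstract:}
By a theorem of R.~Romanov and H.~Woracek, one function $\Omega$, built from the diagonal of the Hamiltonian, decides whether a two-dimensional canonical system has discrete spectrum. For $p>1$, the sum $\sum|\lambda_n|^{-p}$ is finite exactly when a certain integral of $\Omega^p$ is. We take up the quantitative question:
\begin{quote}
How large, and how small, can the sum be compared with the integral?
\end{quote}
We find the best upper constant for every $p\notin(2,\frac52)$ and the best lower constant for every $p\notin(1,2)$. The formulae are shown to break down exactly at $p=\frac52$ and $p=1$, and in the two remaining intervals the constants are enclosed in narrow explicit bounds. For diagonal Hamiltonians both constants are found for all $p$. We also prove two sharp trace inequalities for general comparison functions, which together contain the discreteness criterion.}
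\end{flushleft}

\section{Introduction}

Consider a canonical system
\[
y'(t)=zJH(t)y(t),\quad t\in[a,b),\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
H=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix},
\]
and let $A_H$ be its selfadjoint realisation with boundary condition $(1,0)y(a)=0$. Put
\[
m(t):=\int_a^th_2,\quad w(t):=\int_t^bh_1,\quad \Omega:=\sqrt{mw},\quad
d\mu:=\frac{h_1(t)\,dt}{w(t)}\ \text{ on }\{w>0\}.
\]
Our standing assumptions are the following.
\begin{itemize}
\item $H$ is real, positive semidefinite and nonzero a.e. It is integrable on $[a,c)$ for each $c<b$, but not on $[a,b)$.
\item $\int_a^bh_1<\infty$, and $\Omega$ is bounded.
\end{itemize}
The second item costs nothing in the study of discrete spectra. Its first half is achieved by a rotation, and its second half then says that $A_H^{-1}$ is bounded \cite[Remark~1.2, Theorem~5.1]{RW}. For $f\ge0$ the trace $\tr f(A_H^{-1})$ is defined in $[0,\infty]$. If $f(0)=0$ and the spectrum is a discrete set $\{\lambda_n\}$, it equals $\sum f(1/\lambda_n)$. For $p>0$ set
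\[
S_p(H):=\tr|A_H^{-1}|^p,\qquad I_p(H):=\int\Omega^p\,d\mu .
\]

Romanov and Woracek proved that the spectrum is discrete if and only if $\Omega(t)\to0$ as $t\to b$, and that $S_p(H)<\infty\Leftrightarrow I_p(H)<\infty$ when $p>1$ \cite[Theorems~1.1, 1.3]{RW}. Their proofs rest on the dyadic method of \cite{AJPR}, which loses constants. The purpose of this paper is to replace these equivalences by optimal inequalities.

\subsubsection*{Discreteness of the spectrum}

\begin{theorem}\label{T1}
Let $k\colon[0,\infty)\to[0,\infty)$ be continuous with $k(0)=0$ and $k\not\equiv0$. Put $f(s):=\int_0^sxk(x)\,dx$ for $s\ge0$, and $f(s):=0$ for $s<0$.
\begin{enumerate}
\item If $y\mapsto k(\sqrt y)$ is convex, then
\[
\tr f(|A_H^{-1}|)\ge\int\Omega f'(\Omega)\,d\mu .
\]
\item If $k$ is convex, then for either sign
\[
\tr f(\pm A_H^{-1})\le\frac1{2\pi}\int\!\!\int_\R f\Big(\frac{\Omega}{\frac14+\xi^2}\Big)\,d\xi\,d\mu .
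\]
\end{enumerate}
For no such $f$ can the respective inequality be improved by a constant factor.
\end{theorem}

\begin{remark}
The choice $k(s)=(s^2-\epsilon^2)_+$ gives back the discreteness criterion. Indeed, it shows that $A_H^{-1}$ is compact if and only if $\mu\{\Omega>\epsilon\}<\infty$ for all $\epsilon>0$. This means $\Omega\to0$, because $\Omega$ drops at most by the factor $e^{-1/2}$ along an interval of $\mu$-measure $1$.
\end{remark}

\subsubsection*{Summability properties}

Let $c_p$ be the largest and $C_p$ the smallest constant such that
\[
c_p\,I_p(H)\le S_p(H)\le C_p\,I_p(H)\quad\text{for all }H.
\]
Write $g(\xi):=(\frac14+\xi^2)^{-1}$ and
\[
\gamma_p:=\frac1{2\pi}\int_\R g(\xi)^p\,d\xi=\frac{\Gamma(2p-1)}{\Gamma(p)^2}\quad(p>\tfrac12),
\qquad \beta_p:=\frac{2\,\Gamma(p)}{\Gamma(p/2)^2}.
\]
Our main result reads as follows.

\begin{theorem}\label{T2}
We have
\[
c_p=\begin{cases}\beta_p,&0<p\le1,\\ 2\gamma_{p/2},&2\le p\le4,\\ p,&p\ge4,\end{cases}
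\qquad\qquad
C_p=\begin{cases}\infty,&0<p\le1,\\ 2\gamma_{p/2},&1<p\le2,\\ \gamma_p,&p\ge\frac52.\end{cases}
\]
\end{theorem}

For instance, $\frac2\pi I_1\le S_1$, \ $\frac8\pi I_3\le S_3\le6I_3$, and $4I_4\le S_4\le20I_4$.

The case $p=2$ is the Hilbert--Schmidt identity $S_2=2I_2$ underlying \cite{KW}. For other exponents, the results known to us are convergence criteria or hold up to unspecified constants. Besides \cite{AJPR,RW} we mention \cite{EK1} on indefinite strings, \cite{LRW}, where the range $p<2$ is described by a quantity that also involves $h_3$, and the survey \cite{ReW}. Explicit constants are known at ``$p=\infty$'': the limit $C_p^{1/p}\to4$ matches the lower bound for the distance from $0$ to the essential spectrum that follows from Theorems~1.1 and~1.3 of Remling and Scarbrough \cite{RS}.

For diagonal Hamiltonians no exponent is left out.

\begin{theorem}\label{T3}
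Let $H$ run through the diagonal Hamiltonians with $0<I_p(H)<\infty$. For $p>1$, the infimum and the supremum of $S_p(H)/I_p(H)$ are the smaller and the larger of the two numbers $p$ and $2\gamma_{p/2}$. For $p\le1$ they are $p$ and $\infty$.
\end{theorem}

This is a sharp form of the results of Kac and Krein on the genus of the spectrum of a string \cite{KK,Kac}.

\subsubsection*{The thresholds $p=1$ and $p=\frac52$}

We do not determine $c_p$ for $1<p<2$, nor $C_p$ for $2<p<\frac52$. The next theorem shows that the formulae $c_p=\beta_p$ and $C_p=\gamma_p$ are false there, and bounds the error. Put
\[
\theta_p:=\frac{\Gamma(\frac{p+1}2)^2}{\Gamma(\frac p2)\Gamma(\frac p2+1)},\qquad
M_p:=\gamma_p\Big(1-\frac{p(p-2)(2p-5)}3\,(1-\theta_p)\Big).
\]

\begin{theorem}\label{T4}
If $1<p<2$, then $M_p\le c_p<\beta_p$. If $2<p<\frac52$, then $\gamma_p<C_p\le M_p$.
\end{theorem}

Numerical evaluation gives $M_p>0.92\,\beta_p$ in the first interval and $M_p<1.02\,\gamma_p$ in the second.

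The picture resembles that of the Lieb--Thirring inequalities \cite{LT}. The constants $p$ and $\beta_p$ come from systems with at most two eigenvalues, while $\gamma_p$ and $2\gamma_{p/2}$ are semiclassical. A sharp inequality of Lieb--Thirring type for indefinite strings was derived from a trace formula by Eckhardt and Kostenko \cite{EK2}. It concerns eigenvalues outside a continuous spectrum, and is the closest relative of Proposition~\ref{sumrule} below.

\subsubsection*{Outline of the proofs}

\step1 The diagonal of $H$ is encoded in a plane domain, and $I_p(H)$ is a weighted area. By de~Branges' inverse theorem it suffices to treat polygons.

\step2 We remove the sign changes of $h_3$, and then show, by turning single sides about their midpoints, that the boundary of an extremal polygon is the graph of a convex function. This Reduction Theorem leaves us with Stieltjes strings.

\step3 For strings and $1<p<3$ we estimate the perturbation determinant by a semiclassical term and a gradient correction. The contribution of the correction to $S_p$ changes sign at $p=2$ and $p=\frac52$. For $p\ge3$ we use a sum rule in the manner of Zakharov and Faddeev \cite{ZF}, followed by the averaging device of Aizenman and Lieb \cite{AL}.

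\step4 The bounds whose extremal Hamiltonians are diagonal need no reduction to strings. They follow from a Riccati equation and from the choice of a test operator.

\subsubsection*{Organisation of the manuscript}

Section~2 is devoted to the Reduction Theorem. Section~3 contains the inequalities of stage~(4), and Section~4 those for strings. In Section~5 we compute examples and assemble the proofs of the four theorems. Two auxiliary statements from Section~2 are proved in Appendices~A and~B.

\section{The Reduction Theorem}

Let $B_H$ be the integral operator in $L^2((a,b),\mathbb C^2)$ with kernel
\[
H(t)^{\frac12}\begin{pmatrix}0&\one_{s<t}\\ \one_{s>t}&0\end{pmatrix}H(s)^{\frac12}.
\]
By \cite[Lemmas~2.4, 2.5]{RW} it is unitarily equivalent to $(-A_H^{-1})\oplus0$. Replacing $h_3$ by $-h_3$ turns $B_H$ into $-B_H$, up to unitary equivalence. We may therefore prove all theorems with $B_H$ in place of $A_H^{-1}$.

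Multiplying $H$ by $\nu>0$ multiplies $B_H$ and $\Omega$ by $\nu$ and does not change $\mu$; we refer to this as scaling. Changes of the independent variable affect none of our quantities. We also admit Hamiltonians that are integrable on an arbitrary interval. They fit into the above setting after one appends an infinite interval on which $H=\diag(0,1)$.

The \emph{diagram} of $H$ is the set $\D_H:=\bigcup_t(0,m(t))\times(0,w(t))$. Let $\Psi$ be locally absolutely continuous on $[0,\infty)$ with $\Psi(0)=0$. If $\Psi$ is monotone or $H$ is integrable, Fubini's theorem gives
\begin{equation}\label{area}
\I_\Psi(H):=\int\Psi(\Omega^2)\,d\mu=\iint_{\D_H}\Psi'(y_1y_2)\,dy_1dy_2=\int\Psi(\Omega^2)\frac{h_2\,dt}{m}.
\end{equation}
Computing the Hilbert--Schmidt norm yields
\begin{equation}\label{HS}
\tr B_H^2=2|\D_H|=2I_2(H).
\end{equation}

\begin{definition}
A \emph{step function} is a function $\varphi=\sum_{j=1}^N\varphi_j\one_{(t_{j-1},t_j)}$ with $0=t_0<\dots<t_N=T$ and $\varphi_j\in\R\setminus\{0\}$. If $\varphi_1\ge\dots\ge\varphi_N>0$, we call it a \emph{string}. We set
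\[
H_\varphi:=\begin{pmatrix}\varphi^2&\varphi\\ \varphi&1\end{pmatrix}\quad\text{on }[0,\infty),
\]
and write $I_p(\varphi)$ and $\I_\Psi(\varphi)$ for $I_p(H_\varphi)$ and $\I_\Psi(H_\varphi)$.
\end{definition}

For $H_\varphi$ we have $m(t)=t$ and $w(t)=\int_t^T\varphi^2$. Apart from a zero summand, $B_{H_\varphi}$ is the operator $K_\varphi$ in $L^2(0,\infty)$ with kernel $\varphi(\max\{s,t\})$, studied in \cite{AJPR}. Its rank is at most $N$, and $K_\varphi\ge0$ if $\varphi$ is a string. We use the same notation for other functions $\varphi$.

It is often convenient to take $x:=\frac12\log(m/w)\in\R$ as the independent variable. Then $m=\Omega e^x$ and $w=\Omega e^{-x}$, and the entries of $H_\varphi$ become
\begin{equation}\label{xvar}
h_1=(\Omega-\Omega')e^{-x},\quad h_2=(\Omega+\Omega')e^x,\quad |h_3|=\sqrt{\Omega^2-\Omega'^2}\le\Omega .
\end{equation}
Averaging the outer integrals in \eqref{area} shows that $\I_\Psi(\varphi)=\int_\R\Psi(\Omega^2)\,dx$.

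Call $H$ \emph{finite} if $[a,b)$ splits into finitely many intervals on each of which $H$ is constant and of rank one. The nonempty diagrams of finite diagonal Hamiltonians are precisely the subgraphs of strings. For diagonal $H$ the operator $B_H$ has the form $\big(\begin{smallmatrix}0&W\\W^*&0\end{smallmatrix}\big)$, where $W^*W$ has kernel $\sqrt{h_2(s)h_2(t)}\,w(\max\{s,t\})$. Hence, if $H$ is diagonal and $\D_H$ is the subgraph of $\varphi$,
\begin{equation}\label{diag}
S_{2p}(H)=2\tr K_\varphi^p,\qquad I_{2p}(H)=\hat I_p(\varphi):=\int_0^\infty(t\varphi(t))^p\,\frac{dt}t .
\end{equation}

The following lemma is proved in Appendix~A.

\begin{lemma}\label{approx}
Let $f\in C(\R)$ be nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$, with $f(0)=0$. Let $\Psi$ be nondecreasing. If $\tr f(B_H)\ge\I_\Psi(H)$ holds whenever $H=H_\varphi$ with a step function $\varphi$, then it holds for all $H$. If it holds for all finite diagonal $H$, then it holds for all diagonal $H$. The same is true for the reverse inequality, provided $\Psi'$ is bounded on bounded sets.
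\end{lemma}

Next we compute the first variation of a trace. For the rest of this section let $k\in C(\R)$ be real and $f(s):=\int_0^sxk(x)\,dx$. For integrable $H$ put
\[
\ell_t:=\one_{(a,t)}H^{\frac12}\tbinom01,\qquad r_t:=\one_{(t,b)}H^{\frac12}\tbinom10,
\]
\[
U(t):=\langle k(B_H)\ell_t,\ell_t\rangle,\quad V(t):=\langle k(B_H)r_t,r_t\rangle,\quad X(t):=\langle k(B_H)\ell_t,r_t\rangle .
\]
In the model $K_\varphi$ these vectors are $\ell_t=\one_{(0,t)}$ and $r_t=\varphi\one_{(t,\infty)}$. Note that
\begin{equation}\label{action}
(B_Hy)(t)=H(t)^{\frac12}\binom{\langle y,\ell_t\rangle}{\langle y,r_t\rangle}.
\end{equation}

\begin{lemma}\label{var}
Let $H$ and $\tilde H$ be integrable Hamiltonians on $(a,b)$.
\begin{enumerate}
\item $U,V,X$ depend continuously on $(H,t)\in L^1\times[a,b]$. If $U_\theta,V_\theta,X_\theta$ belong to $H+\theta(\tilde H-H)$, then $\tr f(B_{\tilde H})-\tr f(B_H)$ equals
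\[
\int_0^1\!\!\int_a^b\big[U_\theta(\tilde h_1-h_1)+2X_\theta(\tilde h_3-h_3)+V_\theta(\tilde h_2-h_2)\big]\,dt\,d\theta .
\]
\item If $k$ is nondecreasing, then $X\ge0$.
\item Let $k(s)=sk_1(s)$, where $k_1$ is continuous, nondecreasing, and zero on $(-\infty,0]$. If $m\le\tilde m$, $w\le\tilde w$ and $0\le h_3\le\tilde h_3$, then $\tr f(B_H)\le\tr f(B_{\tilde H})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Continuity holds because $H\mapsto H^{1/2}$ is continuous from $L^1$ to $L^2$. For $k(s)=s^{n-2}$, write $\tr B_H^n$ as an $n$-fold integral. It is $n$-linear and cyclically symmetric in $H$, and differentiation gives the formula. For general $k$ approximate locally uniformly by polynomials, using $|\tr f(B_H)|\le\frac12\tr B_H^2\cdot\max_{|s|\le\|B_H\|}|k(s)|$.

(ii) Write $B=B_H$. Let $\Sigma$ be multiplication by $\one_{(a,t)}-\one_{(t,b)}$, and put $B':=\Sigma B\Sigma$. (This sign change is familiar from Jacobi matrices, cf.\ \cite{LLS}.) By \eqref{action}, $B-B'=2(\ell_t\otimes r_t+r_t\otimes\ell_t)$. Moreover $\langle k(B')\ell_t,r_t\rangle=-X(t)$. If $(e_i)$ is an orthonormal basis with $Be_i=s_ie_i$, then
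\[
8X(t)=\tr\big[(k(B)-k(B'))(B-B')\big]=\sum_{i,j}(k(s_i)-k(s_j))(s_i-s_j)|\langle e_i,\Sigma e_j\rangle|^2\ge0 .
\]

(iii) Let $U^1,V^1,X^1$ be formed with $k_1$. They are nonnegative, the last one by (ii). From \eqref{action} we get
\[
U'=2(h_3U^1+h_2X^1)\ge0,\qquad V'=-2(h_1X^1+h_3V^1)\le0,
\]
and likewise for every $\theta$. Since $U_\theta(a)=V_\theta(b)=0$, the inner integral in (i) equals
\[
\int_a^b\big[U_\theta'(\tilde w-w)+2X_\theta(\tilde h_3-h_3)-V_\theta'(\tilde m-m)\big]\,dt\ge0.\qedhere
\]
\end{proof}

\begin{definition}
We call $f$ \emph{admissible} if
\begin{itemize}
\item[(A)] $X\ge0$ for $H_\varphi$ whenever $\varphi$ is a nonnegative step function, and
\item[(B)] $\tr f(K_\varphi)\le\tr f(K_{|\varphi|})$ for every step function $\varphi$.
\end{itemize}
\end{definition}

By Lemma~\ref{var}(i),(ii), $f$ is admissible if $k$ is nondecreasing. This does not cover $|s|^p$, and even functions need a separate argument, given in Appendix~B.

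\begin{lemma}\label{adm}
The functions $|s|^p$ for $p>2$, and $\epsilon^{p/2}-(s^2+\epsilon)^{p/2}$ for $0<p<2$ and $\epsilon>0$, are admissible.
\end{lemma}

\begin{theorem}[Reduction Theorem]\label{red}
Let $f$ be admissible, and let $\Psi\in C[0,\infty)\cap C^1(0,\infty)$ be convex with $\Psi(0)=0$. Then the supremum of
\[
\Phi(\varphi):=\tr f(K_\varphi)-\I_\Psi(\varphi)
\]
over all step functions with at most $N$ steps equals its supremum over all strings with at most $N$ steps.
\end{theorem}

\begin{proof}
\step1 Replacing $\Psi'(y)$ by $\Psi'(y+\delta)+\delta y$ decreases $\Phi$, and for each $\varphi$ the change tends to $0$ as $\delta\searrow0$. So we may assume that $\Psi'$ is continuous and strictly increasing on $[0,\infty)$. By (B) we need only consider $\varphi\ge0$.

Fix $\Theta>1$ and $\alpha>0$. The step functions with at most $N$ steps, with $\Theta^{-1}\le\varphi_j\le\Theta$, and whose diagram has area $\int t\varphi^2dt=\alpha$, form a compact family. Let $\varphi$ maximise $\Phi$ in this family, and merge adjacent steps of equal height. It is enough to show that $\varphi$ is a string.

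\step2 The graph of $w$ is a polygon whose $n$-th side has slope $-\varphi_n^2$. Let $l$ be the length and $t_*$ the midpoint of $(t_{n-1},t_n)$. Turn the $n$-th side about its midpoint until its slope is $-\varphi_n^2-\epsilon$, and keep the lines carrying the other sides fixed. At the end adjacent to step $n\pm1$, the $n$-th step is then prolonged by
\[
\frac{\epsilon l}{2(\varphi_{n\pm1}^2-\varphi_n^2)}+O(\epsilon^2).
\]
Here the value after the last step is $0$. For $n=1$ the left end stays at $0$. As $U(0)=X(0)=0$, the terms at $t_0$ are to be omitted below. By Lemma~\ref{var}(i), the derivative of $\tr f(K_\varphi)$ at $\epsilon=0$ is
\[
\int_{t_{n-1}}^{t_n}\Big(U+\frac X{\varphi_n}\Big)dt-\frac l2\Big(U+\frac{2X}{\varphi_n+\varphi_{n+1}}\Big)(t_n)-\frac l2\Big(U+\frac{2X}{\varphi_n+\varphi_{n-1}}\Big)(t_{n-1}).
\]
For $t\in[t_{n-1},t_n]$ the vector $y:=\varphi_n\ell_t+r_t$ does not depend on $t$. It is constant on each step, and hence so is $k(K_\varphi)y$. Therefore $\varphi_nU+X=\langle k(K_\varphi)y,\ell_t\rangle$ is affine on $[t_{n-1},t_n]$, and the trapezoidal rule evaluates the integral exactly. Together with \eqref{area} we obtain
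\begin{multline}\label{turn}
\frac{d\Phi}{d\epsilon}\Big|_{\epsilon=0}=\frac l{2\varphi_n}\Big[X(t_n)\frac{\varphi_{n+1}-\varphi_n}{\varphi_{n+1}+\varphi_n}+X(t_{n-1})\frac{\varphi_{n-1}-\varphi_n}{\varphi_{n-1}+\varphi_n}\Big]\\
+\int_{t_{n-1}}^{t_n}\Psi'(tw(t))\,(t-t_*)\,dt .
\end{multline}
The area changes only by $O(\epsilon^2)$. It is restored by a dilation of $t$ with factor $1+O(\epsilon^2)$, which does not affect \eqref{turn}.

\step3 Suppose that $\varphi$ is not a string, and take a maximal increasing run $\varphi_i<\dots<\varphi_j$ with $i<j$. On $[t_{i-1},t_j]$ the function $w$ is concave and decreasing, so $tw(t)$ is strictly concave. Consequently $tw(t)$ increases on the $i$-th step or decreases on the $j$-th step.

In the first case take $n=i$. The neighbours of $\varphi_i$ are larger than $\varphi_i$, so \eqref{turn} is positive by (A). In the second case take $n=j$. The neighbours are smaller, and \eqref{turn} is negative. In either case, moving $\varphi_n$ towards its neighbours increases $\Phi$ within the family. This is a contradiction.
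\end{proof}

\begin{corollary}\label{redp}
For $p>2$, $C_p$ is the supremum of $\tr K_\varphi^p/I_p(\varphi)$ over all strings. For $0<p<2$, $c_p$ is the infimum of this quotient over all strings.
\end{corollary}

\begin{proof}
Let $c$ denote the supremum or the infimum, respectively; we may assume $0<c<\infty$. By Lemma~\ref{approx} it suffices to consider step functions. For $p>2$ apply the theorem with $f=|s|^p$ and $\Psi=cy^{p/2}$. For $p<2$ apply it with $f=\epsilon^{p/2}-(s^2+\epsilon)^{p/2}$ and $\Psi=-cy^{p/2}$. Since $|f(s)+|s|^p|\le\epsilon^{p/2}$ and all operators involved have rank at most $N$, we can let $\epsilon\to0$.
\end{proof}

\section{Two inequalities for arbitrary Hamiltonians}

Let $\varphi$ be a step function, $K=K_\varphi$, and $\lambda\in\mathbb C$. Let $(u,v)$ and $(\tilde u,\tilde v)$ solve
\begin{equation}\label{ode}
u'=\lambda(h_3u+h_2v),\qquad v'=-\lambda(h_1u+h_3v),
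\end{equation}
with $(u,v)(0)=(0,1)$ and $(\tilde u,\tilde v)(T)=(1,0)$. Their Wronskian is
\[
D:=v\tilde u-u\tilde v=v(T)=\det(1-\lambda K).
\]
The last equality is standard: both sides are polynomials in $\lambda$ with value $1$ at $0$ and with the same zeros, all of them simple. For $G_\lambda:=(1-\lambda K)^{-1}$ and $s\le t$ we have
\begin{equation}\label{green}
\langle G_\lambda\ell_s,\ell_t\rangle=\frac{u(s)\tilde u(t)}{\lambda D},\quad
\langle G_\lambda r_s,r_t\rangle=\frac{v(s)\tilde v(t)}{\lambda D},\quad
\langle G_\lambda\ell_t,r_t\rangle=\frac{u(t)\tilde v(t)}{\lambda D}.
\end{equation}
Indeed, let $y=G_\lambda\ell_t$. As a function of $s$, the pair $(\langle y,\ell_s\rangle,\langle y,r_s\rangle+\lambda^{-1}\one_{s<t})$ solves \eqref{ode} for $s\ne t$ and jumps by $(0,-\lambda^{-1})$ at $t$. Its first entry vanishes at $0$ and its second at $T$. This gives the first and third formula. The second follows by \emph{reflection}: reversing the direction of $t$ and exchanging $h_1$ with $h_2$ leads, after a change of variable, to another step function, and exchanges $\ell$ with $r$ and $(u,v)$ with $(\tilde v,\tilde u)$.

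For $\lambda=i\nu$ with $\nu>0$, put $P:=|u|^2$, $Q:=|v|^2$ and $u\bar v=:-R+iZ$. Then \eqref{ode} gives
\begin{equation}\label{quad}
P'=2\nu h_2Z,\quad Q'=2\nu h_1Z,\quad R'=2\nu h_3Z,\quad Z'=\nu(h_1P+h_2Q-2h_3R)\ge0 .
\end{equation}
In particular, $Z(t)>0$ for $t>0$. Finally, set
\[
\Lambda(y):=\frac{\sqrt{1+4y}-1}2=\frac1{2\pi}\int_\R\log(1+yg(\xi))\,d\xi=y-y^2+O(y^3).
\]

\begin{proposition}\label{det}
For every $H$ we have $\tr\log(1+B_H^2)\le2\int\Lambda(\Omega^2)\,d\mu$.
\end{proposition}

\begin{proof}
We shall use the inequality
\begin{equation}\label{elem1}
n\le\Lambda(n+d^2)+\frac{n^2-d^2}{1+2d},\qquad n,d\ge0 .
\end{equation}
To see it, let $L=\Lambda(n+d^2)$. From $L+L^2=n+d^2$ we get $n-d=(L-d)(1+L+d)$, and hence
\[
(1+2d)(n-L)-(n^2-d^2)=(L-d)^2-(n-d)^2\le0 .
\]

By Lemma~\ref{approx} we may assume $H=H_\varphi$. Take $\lambda=i$, and put $\rho:=|u/v|$ and $c:=Z/|uv|\in[0,1]$. By \eqref{quad},
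\[
\rho'=c(h_2-h_1\rho^2),\qquad(\log|v|)'=c\rho h_1 .
\]
Thus $\rho\le m$. The functions $n:=cw\rho$ and $\delta:=w(m-\rho)$ are nonnegative and satisfy $n+\delta\le\Omega^2$ and
\[
\delta'=-\frac{h_1}w\delta+w\big((1-c)h_2+ch_1\rho^2\big)\ge\frac{h_1}w(n^2-\delta).
\]
Now \eqref{elem1} with $d=\sqrt\delta$ gives
\[
\log|D|=\int n\,d\mu\le\int\Lambda(\Omega^2)\,d\mu+\int_0^T\frac{\delta'\,dt}{1+2\sqrt\delta}.
\]
The last integral vanishes, since $\delta(0)=\delta(T)=0$. It remains to note that $\tr\log(1+K^2)=2\log|D|$.
\end{proof}

To pass from logarithms to powers we use the following formulae. For non-integer $p\in(\frac12,3)$, let $[\eta]_p$ denote the function $\eta$ minus its Taylor polynomial at $0$ of degree $\lfloor p\rfloor$, and put $\kappa_p:=\frac p\pi\sin\pi p$. Then, for $y\ge0$,
\begin{equation}\label{mellin}
\kappa_p\int_0^\infty[\log(1+\cdot)]_p(\nu y)\frac{d\nu}{\nu^{p+1}}=y^p,\qquad
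\kappa_p\int_0^\infty[\Lambda]_p(\nu y)\frac{d\nu}{\nu^{p+1}}=\gamma_py^p .
\end{equation}
The first formula is classical, and the second follows from it by integration over $\xi$. The integrands have constant sign.

\begin{corollary}\label{detp}
We have $S_p\le2\gamma_{p/2}I_p$ for $1<p<2$, and $S_p\ge2\gamma_{p/2}I_p$ for $2<p<4$. If $H$ is diagonal, then $S_p\le2\gamma_{p/2}I_p$ also for $4<p<6$.
\end{corollary}

\begin{proof}
By scaling, $\tr\log(1+\nu B_H^2)\le2\int\Lambda(\nu\Omega^2)\,d\mu$. The first assertion follows from \eqref{mellin} with $\frac p2$ in place of $p$. For the other two we may assume that $H$ is finite, by Lemma~\ref{approx}. The terms linear in $\nu$ on the two sides agree by \eqref{HS}. For diagonal $H$ the quadratic terms agree as well, since \eqref{diag} gives $S_4=4I_4$. Subtract these terms and apply \eqref{mellin}, noting that $\kappa_{p/2}<0$ for $2<p<4$ and $\kappa_{p/2}>0$ for $4<p<6$.
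\end{proof}

\begin{proposition}\label{low}
For every $H$ we have $\tr(B_H^2-1)_+^2\ge4\int\Omega^2(\Omega^2-1)_+\,d\mu$.
\end{proposition}

\begin{proof}
Again let $H=H_\varphi$. Put $\mathcal E:=\{t:\Omega(t)>1\}$ and
\[
Y:=\int_{\mathcal E}\big(\varphi(t)^2\,\ell_t\otimes\ell_t+r_t\otimes r_t\big)\,dt\ge0 .
\]
Expanding $\tr((K^2-1)_+-Y)^2\ge0$ and using $(K^2-1)_+\ge K^2-1$, we find
\begin{equation}\label{dual}
\tr(K^2-1)_+^2\ge2\tr(K^2Y)-\tr Y^2-2\tr Y .
\end{equation}
For $s<t$ put $\Delta(s,t):=\int_s^t\varphi$ and
\[
N_0(s,t):=s^2\varphi(s)^2\varphi(t)^2+w(t)^2,\qquad N_1(s,t):=\varphi(t)^2\Delta(s,t)^2,
\]
and extend $N_0,N_1$ symmetrically. We have
\[
(K\ell_t)(s)=\begin{cases}s\varphi(s)+\Delta(s,t),&s<t,\\ t\varphi(s),&s>t,\end{cases}\quad
(Kr_t)(s)=\begin{cases}w(t),&s<t,\\ \varphi(s)\Delta(t,s)+w(s),&s>t.\end{cases}
\]
Squaring, and integrating the mixed terms by parts, gives
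\[
\varphi(t)^2\|K\ell_t\|^2+\|Kr_t\|^2=\int_0^T(N_0+2N_1)(s,t)\,ds .
\]
On the other hand, $\tr Y^2=\iint_{\mathcal E\times\mathcal E}(N_0+N_1)$. Hence $2\tr(K^2Y)-\tr Y^2$ is at least the integral of $N_0$ over all $(s,t)$ with $s\in\mathcal E$ or $t\in\mathcal E$. Keep the first summand of $N_0$ only where $\min\{s,t\}\in\mathcal E$, and the second only where $\max\{s,t\}\in\mathcal E$. This yields
\[
2\tr(K^2Y)-\tr Y^2\ge2\int_{\mathcal E}(t^2\varphi^2w+tw^2)\,dt=4\int_{\mathcal E}\Omega^4\,d\mu,
\]
by \eqref{area}. In the same way $\tr Y=\int_{\mathcal E}(t\varphi^2+w)\,dt=2\int_{\mathcal E}\Omega^2d\mu$. Insert both into \eqref{dual}.
\end{proof}

\section{Inequalities for strings}

Throughout this section $\varphi$ is a string and $K=K_\varphi$. Directly from the kernel, and in the variable $x$ of \eqref{xvar},
\begin{equation}\label{traces}
\tr K=\int h_3\,dx,\qquad\tr K^2=2\int\Omega^2dx,\qquad\tr K^3=6\int\Omega^2h_3\,dx .
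\end{equation}

\subsection{Elementary bounds}

Item (ii) of the next lemma is a known reversed Hardy inequality, cf.\ \cite{BBP}.

\begin{lemma}\label{easy}
\hfill
\begin{enumerate}
\item $\tr K^p\ge p\,\hat I_p(\varphi)$ for $0<p\le1$ and for $p\ge2$. For $1\le p\le2$ the reverse inequality holds.
\item $\beta_pI_p(\varphi)\le p\,\hat I_p(\varphi)$ for $0<p\le2$.
\item $\theta_pI_p(\varphi)\le\int\Omega^{p-1}h_3\,dx\le I_p(\varphi)$ for $p>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0<c<\varphi_1$ let $K_c:=K_{\min\{\varphi,c\}}$ and $\tau=\tau(c):=|\{\varphi>c\}|$. Then $\frac d{dc}K_c=\ell_\tau\otimes\ell_\tau$ and $\langle K_c\ell_\tau,\ell_\tau\rangle=c\tau^2$. If $\eta(0)=0$ and $\eta'$ is convex, Jensen's inequality gives
\[
\tr\eta(K)=\int_0^{\varphi_1}\langle\eta'(K_c)\ell_\tau,\ell_\tau\rangle\,dc\ge\int_0^{\varphi_1}\tau\,\eta'(c\tau)\,dc .
\]
For concave $\eta'$ the inequality is reversed. Take $\eta(s)=(s+\epsilon)^p-\epsilon^p$, let $\epsilon\to0$, and note that $\int\tau^pc^{p-1}dc=\hat I_p(\varphi)$.

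(ii), (iii) For $t<s$ we have $w(t)-w(s)\ge(s-t)\varphi(s)^2$. With $\mathrm B$ denoting the Beta function, and $p\le2$ in the first line, it follows that
\begin{align*}
\tfrac2p\,w(t)^{\frac p2}&=\int_t^T(w(t)-w(s))^{\frac p2-1}\varphi(s)^2ds\le\int_t^T(s-t)^{\frac p2-1}\varphi(s)^p\,ds,\\
\mathrm B(\tfrac{p+1}2,\tfrac12)\,w(t)^{\frac p2}&=\int_t^T\frac{w(s)^{\frac{p-1}2}\varphi(s)^2}{\sqrt{w(t)-w(s)}}\,ds\le\int_t^T\frac{w(s)^{\frac{p-1}2}\varphi(s)}{\sqrt{s-t}}\,ds .
\end{align*}
Multiplying by $t^{p/2-1}$ and integrating over $t$ gives (ii) and the left inequality in (iii). The right one holds since $h_3\le\Omega$.
\end{proof}

\subsection{The gradient correction}

\begin{proposition}\label{grad}
Put $\Lambda_1(y):=2(1+4y)^{-\frac12}-\frac32(1+4y)^{-\frac32}+\frac12(1+4y)^{-\frac52}$. Then
\[
\log\det(1+K)\le\int_\R\big[\Lambda(\Omega)-(\Omega-h_3)\Lambda_1(\Omega)\big]\,dx .
\]
\end{proposition}

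\begin{proof}
\step1 For $\vartheta,\tau\in\R$ and $0\le\epsilon\le1$ we claim that
\begin{equation}\label{elem2}
\cosh(\vartheta-\tau)+\epsilon\vartheta\sinh\tau\ge1+(2\epsilon-\epsilon^2)(\cosh\tau-1).
\end{equation}
Let $n(\epsilon)$ be the minimum of the left side over $\vartheta$. Its derivative
\[
n'(\epsilon)=\sinh\tau\cdot\big(\tau-\arsinh(\epsilon\sinh\tau)\big)
\]
is convex, so $n'''\ge0$. Moreover, $n(0)=1$, $n(1)=\cosh\tau$ and $n'(1)=0$. The right side of \eqref{elem2} is the quadratic polynomial with these data. The interpolation error is $\frac16n'''(\epsilon_*)\epsilon(\epsilon-1)^2\ge0$, with some $\epsilon_*\in[0,1]$.

\step2 Solve \eqref{ode} with $\lambda=-1$. Then $v(t)=\det(1+K_{\varphi\one_{(0,t)}})\ge1$, and $\rho:=-u/v$ satisfies
\[
\rho'=h_2-2h_3\rho+h_1\rho^2\ge0,\qquad(\log v)'=h_3-h_1\rho .
\]
In particular, $\rho>0$ for $t>0$, and $\rho\sim t$ as $t\to0$. Pass to the variable $x$, put
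\[
E:=\sqrt{1+4\Omega},\qquad\chi:=\frac{(E-1)^2}{4E},
\]
and define functions $\tau$ and $\vartheta$ by
\[
\Omega\pm\Omega'=h_3e^{\pm\tau},\qquad\rho=\frac{E-1}{E+1}\,e^{x+\vartheta}.
\]
Since $\Omega\asymp e^{-|x|}$, the function $\vartheta$ is bounded. Using \eqref{xvar} we compute
\begin{align*}
(\log v)'&=(1+2\chi)h_3+\chi\,(\log\rho)'-\chi h_2/\rho-(1+\chi)h_1\rho\\
&=(1+2\chi)h_3+\chi\,(\log\rho)'-\tfrac{2\Omega}Eh_3\cosh(\vartheta-\tau).
\end{align*}
The term $\chi\,(\log\frac{E-1}{E+1})'$ is the derivative of a function of $\Omega$ that vanishes for $\Omega=0$. Hence $\int\chi(\log\rho)'dx=\int(\chi-\chi'\vartheta)\,dx$. As $\chi'=2\Omega E^{-3}h_3\sinh\tau$, we arrive at
\[
\log\det(1+K)=\int\Big[\chi+(1+2\chi)h_3-\frac{2\Omega}Eh_3\big(\cosh(\vartheta-\tau)+E^{-2}\vartheta\sinh\tau\big)\Big]dx .
\]
Apply \eqref{elem2} with $\epsilon=E^{-2}$, and use $h_3\cosh\tau=\Omega$ and $1+2\chi-2\Omega/E=1/E$. The integrand is at most
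\[
\chi+\frac{h_3}E-\frac{2\Omega}E(2E^{-2}-E^{-4})(\Omega-h_3)=\Lambda(\Omega)-(\Omega-h_3)\Lambda_1(\Omega).\qedhere
\]
\end{proof}

\begin{corollary}\label{gradp}
For $2<p<3$ we have
\[
\tr K^p\le\gamma_p\Big(I_p(\varphi)-\frac{p(p-2)(2p-5)}3\int\Omega^{p-1}(\Omega-h_3)\,dx\Big).
\]
For $1<p<2$ the reverse inequality holds.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{grad} to $\nu\varphi$. Since $\Lambda_1(y)=1+O(y^2)$, the terms of order $\nu$ and $\nu^2$ on the two sides agree by \eqref{traces}. Subtract the terms of order less than $p$, and integrate against $\kappa_p\nu^{-p-1}d\nu$. In view of \eqref{mellin} and the sign of $\kappa_p$, it remains to show that
\[
\kappa_p\int_0^\infty(\Lambda_1(\nu)-1)\frac{d\nu}{\nu^p}=\gamma_p\,\frac{p(p-2)(2p-5)}3,\qquad1<p<3 .
\]
By analyticity we may assume $p<2$. Then
\[
\kappa_p\int_0^\infty\big((1+4\nu)^{-\alpha}-1\big)\frac{d\nu}{\nu^p}=\frac{p\,4^{p-1}\Gamma(\alpha+p-1)}{\Gamma(p)\Gamma(\alpha)} .
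\]
For $\alpha=\frac12,\frac32,\frac52$ this equals $p\gamma_p$ times $1$, $2p-1$, $\frac13(4p^2-1)$, respectively. Finally, $2-\frac32(2p-1)+\frac16(4p^2-1)=\frac13(p-2)(2p-5)$.
\end{proof}

\subsection{A sum rule}

Let $F(s):=\int_4^sz\sqrt{z(z-4)}\,dz$ for $s\ge4$, and $F(s):=0$ for $s<4$. The density $\varrho(z):=\frac1\pi z\sqrt{z(4-z)}$ on $(0,4)$ has mass $4$, and its Cauchy transform is $\int\frac{\varrho(z)\,dz}{s-z}=s^2-2s-2-s\sqrt{s(s-4)}$. Integrating the real part gives
\begin{equation}\label{pot}
F(s)=\frac{s^3}3-s^2-2s-\int_0^4\log\Big|1-\frac sz\Big|\,\varrho(z)\,dz,\qquad s\ge0 .
\end{equation}
We have $\gamma_1=1$, $\gamma_2=2$, $\gamma_3=6$, and $\frac1{2\pi}\int\log|1-cg(\xi)|\,d\xi=-\frac12$ for $c\ge\frac14$. Therefore
\begin{equation}\label{sc}
\frac1{2\pi}\int_\R F(sg(\xi))\,d\xi=2(s^2-1)(s-1)_+=:\Psi_0(s^2),\qquad s\ge0 .
\end{equation}
The function $\Psi_0$ is convex and continuously differentiable.

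\begin{proposition}\label{sumrule}
We have $\tr F(K)\le\int\Psi_0(\Omega^2)\,dx$.
\end{proposition}

\begin{proof}
\step1 We first show that, with an absolute constant $C$,
\begin{equation}\label{raw}
\tr F(K)\le2\int(\Omega^2h_3-\Omega^2-h_3)\,dx+2\log\frac T{t_1}+C .
\end{equation}
On the first step $u(t)=\lambda t$. Thus \eqref{green} gives $\langle G_\lambda\ell_{t_1},\ell_T\rangle=t_1/D$. In other words,
\[
\frac1{\det(1-K/z)}=\sqrt{T/t_1}\cdot z\,\langle(z-K)^{-1}e,e'\rangle
\]
with real unit vectors $e,e'$. By the Boole--Loomis lemma \cite{Loo}, the set of real $z$ with $|\langle(z-K)^{-1}e,e'\rangle|>M$ has measure at most $C'/M$, where $C'$ is absolute. Hence
\[
-\int_0^4\log|\det(1-K/z)|\,\varrho(z)\,dz\le2\log\frac T{t_1}+C .
\]
Now \eqref{raw} follows from \eqref{pot} and \eqref{traces}. By uniform approximation it extends to every nonincreasing $\varphi$ that is positive on $(0,T)$, constant on $(0,t_1)$, and zero beyond $T$.

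\step2 We remove the constant $C$ by applying \eqref{raw} to many copies of $\varphi$. Assume first that $\max\Omega>1$. Fix a compact interval $\mathcal J$ of the $x$-axis, and let $K^{\mathcal J}$ be the compression of $K$ to functions supported in $\mathcal J$. For $L>0$ and $n\in\mathbb N$ put
\[
\bar w(t):=\max_{0\le j<n}e^{-jL}w(e^{-jL}t).
\]
This function is convex and piecewise linear. It belongs to the string $\bar\varphi=\sqrt{-\bar w'}$, and $\bar\Omega(x)=\max_j\Omega(x-jL)$. Choose $L$, independently of $n$, so large that the intervals $\mathcal J+jL$ are disjoint and $\bar\Omega=\Omega(\cdot-jL)$ on $\mathcal J+jL$. By \eqref{xvar}, the compressions of $K_{\bar\varphi}$ to these intervals are unitarily equivalent to $K^{\mathcal J}$. Since $F$ is convex and nonnegative, the pinching inequality gives
\[
n\tr F(K^{\mathcal J})\le\tr F(K_{\bar\varphi}).
\]

\step3 Let $\mathcal K$ be the closed convex hull of $\{\bar\Omega>1\}$. On the $x$-axis its length is at least $(n-1)L$. Put $\tilde w:=\max\{\bar w,1/t\}$ on $\mathcal K$, and $\tilde w:=\bar w$ elsewhere. Then $\tilde w$ is convex, so $\tilde\varphi:=\sqrt{-\tilde w'}$ is nonincreasing.

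In the variable $x$ we have $\tilde\Omega=\max\{\bar\Omega,1\}$ on $\mathcal K$, and $\tilde\Omega=\bar\Omega\le1$ outside. Where $\tilde\Omega\ne\bar\Omega$, it holds that $\tilde h_3=1>\bar\Omega\ge\bar h_3$. Elsewhere $\tilde h_3=\bar h_3$ a.e. So Lemma~\ref{var}(iii) applies in this variable, with $k_1(s)=\sqrt{1-4/s}\,\one_{s>4}$, and gives
\[
\tr F(K_{\bar\varphi})\le\tr F(K_{\tilde\varphi}).
\]

Apply \eqref{raw} to $\tilde\varphi$. Outside $\mathcal K$ the integrand is nonpositive. On $\mathcal K$, twice the integrand equals
\[
2(\tilde\Omega^2-1)(\tilde h_3-1)-2\le\sum_{j=0}^{n-1}\Psi_0\big(\Omega(x-jL)^2\big)-2 .
\]
The support of $\tilde\varphi$ is $[0,e^{(n-1)L}T]$, and $\tilde\varphi$ is constant on an initial interval that does not depend on $n$. The logarithmic term in \eqref{raw} is therefore $2(n-1)L+O(1)$, and it is compensated by the integral of $-2$ over $\mathcal K$. Altogether,
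\[
n\tr F(K^{\mathcal J})\le n\int\Psi_0(\Omega^2)\,dx+O(1),\qquad n\to\infty .
\]
Divide by $n$, let $n\to\infty$, and then let $\mathcal J$ exhaust $\R$.

If $\max\Omega\le1$, apply the result to $\nu\varphi$ and let $\nu\searrow1/\max\Omega$. Since $\tr F(K)\le\tr F(\nu K)$, this shows that $\tr F(K)=0$.
\end{proof}

\section{Examples, and proofs of the theorems}

\subsection{Extremal and almost extremal Hamiltonians}

\begin{example}\label{E1}
Let $H$ be finite and diagonal, with a rectangle of area $s^2$ as its diagram. The nonzero eigenvalues of $B_H$ are $\pm s$, and $\int\Omega f'(\Omega)\,d\mu=2f(s)$. So equality holds in Theorem~\ref{T1}(i), and $S_p=pI_p$ for all $p>0$.
\end{example}

\begin{example}\label{E2}
Let $\varphi=\one_{(0,1)}+\epsilon\one_{(0,1/2)}$. For $\epsilon=0$ we have $S_p=1$ and $I_p=1/\beta_p$. For small $\epsilon>0$ the nonzero eigenvalues of $K_\varphi$ are $1+\frac\epsilon4+O(\epsilon^2)$ and $O(\epsilon)$. Moreover, $w(t)=1-t+(2\epsilon+\epsilon^2)(\frac12-t)_+$. For $p>1$ this gives
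\[
S_p=1+\tfrac p4\epsilon+o(\epsilon),\qquad I_p=\beta_p^{-1}+2^{-p}\epsilon+o(\epsilon).
\]
If $p<2$, then
\[
\frac{2^{p-1}}{\beta_p}=\int_0^1(1-z^2)^{\frac p2-1}dz<\int_0^1(1-z)^{\frac p2-1}dz=\frac2p .
\]
Hence $S_p/I_p<\beta_p$ when $1<p<2$ and $\epsilon>0$ is small.
\end{example}

\begin{example}\label{E3}
Let $\varphi(t)=\min\{1,1/t\}$ on $(0,e^L)$, and $\varphi=0$ afterwards. Then
\[
K_\varphi=\int_1^{e^L}\ell_t\otimes\ell_t\,\frac{dt}{t^2}+e^{-L}\ell_{e^L}\otimes\ell_{e^L}.
\]
The first summand has the same nonzero eigenvalues as the operator with kernel $e^{-|y-y'|/2}$ in $L^2(0,L)$. That operator has norm at most $4$, and it exceeds the inverse of $-\frac{d^2}{dy^2}+\frac14$ with Dirichlet conditions by a positive operator of rank two. So the eigenvalues $s_1\ge s_2\ge\dots$ of $K_\varphi$ satisfy
\[
s_1\le5,\qquad s_{n+3}\le g(\pi n/L)\le s_n .
\]
Further, $\Omega^2=1-te^{-L}$ on $[1,e^L]$, and $\Omega^2\le2t$ on $[0,1]$. As $L\to\infty$ we obtain
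\[
I_p(\varphi)\sim L,\qquad\hat I_p(\varphi)\sim L,\qquad\tr K_\varphi^p\sim\gamma_pL\quad(p>\tfrac12),
\]
while $\tr K_\varphi^p=\infty$ for $p\le\frac12$.

Thus $S_p/I_p\to\gamma_p$ for $H_\varphi$. For the diagonal Hamiltonian whose diagram is the subgraph of $\varphi$, \eqref{diag} shows that $S_p/I_p\to2\gamma_{p/2}$ if $p>1$, and $S_p/I_p=\infty$ if $p\le1$. Finally, let $f$ be as in Theorem~\ref{T1}(ii) and choose $\nu$ with $f(4\nu)>0$. For $\nu H_\varphi$, both $\tr f(\nu K_\varphi)$ and the right side of Theorem~\ref{T1}(ii) are asymptotic to $\frac L{2\pi}\int f(\nu g(\xi))\,d\xi$.
\end{example}

\begin{example}\label{E4}
Let $p>2$. For small $\epsilon>0$ put $\omega(y):=\cosh^{-2}(\epsilon y)$ and $\varphi(t):=\int_t^\infty\omega(\log s)s^{-2}ds$. The matrix $H_\varphi$ is not integrable at $0$. Restricting it to $[\delta,\infty)$ and letting $\delta\to0$, we still have $C_p\ge\tr K_\varphi^p/I_p(\varphi)$.

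As in the previous example, the nonzero eigenvalues of $K_\varphi$ are those of the kernel $\sqrt{\omega(y)}\,e^{-|y-y'|/2}\sqrt{\omega(y')}$. They are the reciprocals of the numbers $\lambda$ for which $-\eta''+\frac14\eta=\lambda\omega\eta$ has a nontrivial solution in $L^2(\R)$. This is the P\"oschl--Teller equation, and those numbers are
\[
\big(\tfrac12+\epsilon n\big)\big(\tfrac12+\epsilon(n+1)\big)=\big(\tfrac12+\epsilon(n+\tfrac12)\big)^2-\tfrac{\epsilon^2}4,\qquad n\ge0 .
\]
The Euler--Maclaurin formula gives
\[
\tr K_\varphi^p=\frac{2^{2p-1}}{(2p-1)\epsilon}\Big(1-\frac{2p(p-1)(2p-1)}{3(2p+1)}\,\epsilon^2+O(\epsilon^3)\Big).
\]

Let $(\mathcal M\eta)(y):=\int_0^\infty e^{-s}\eta(y+s)\,ds$. As functions of $y=\log t$, we have $t\varphi=\mathcal M\omega$ and $\Omega^2=\mathcal M((\mathcal M\omega)^2)$. The measure $e^{-s}ds$ has mean $1$ and variance $1$, and $\omega^{(j)}=O(\epsilon^j\omega)$. So Taylor's formula gives, uniformly in $y$,
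\[
\Omega^2(y-2)=\big(\omega^2+2\omega\omega''+\omega'^2\big)(y)+O(\epsilon^3\omega(y)^2).
\]
Integrating by parts, and using $\int\omega^{p-2}\omega'^2=\frac{4\epsilon^2}{2p+1}\int\omega^p$ and $\int\omega^p=\mathrm B(p,\frac12)/\epsilon$, we get
\[
I_p(\varphi)=\int\Omega^p\,dy=\frac{\mathrm B(p,\frac12)}\epsilon\Big(1-\frac{2p(2p-3)}{2p+1}\,\epsilon^2+O(\epsilon^3)\Big).
\]
Therefore
\[
\frac{\tr K_\varphi^p}{I_p(\varphi)}=\gamma_p\Big(1-\frac{2p(p-2)(2p-5)}{3(2p+1)}\,\epsilon^2+O(\epsilon^3)\Big),
\]
and $C_p>\gamma_p$ for $2<p<\frac52$.
\end{example}

\subsection{Proofs of Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4}}

\begin{proof}[Proof of Theorem \ref{T1}]
Both inequalities are linear in $k$. They are preserved under scaling, under integration with respect to a positive measure, and under increasing limits. A nonnegative convex function on $[0,\infty)$ that vanishes at $0$ is a positive mixture of the functions $(\cdot-c)_+$, $c\ge0$.

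Consequently (i) reduces to $k(s)=4(s^2-1)_+$, and this case is Proposition~\ref{low}. For (ii) we use in addition that
\[
(s-c)_+=\frac{2c^{3/2}}\pi\int_c^\infty\sqrt{s(s-z)_+}\,\frac{dz}{z^2\sqrt{z-c}},\qquad s\ge0,\ c>0 .
\]
So it suffices to prove the inequality for $k(s)=\sqrt{s(s-4)_+}$, that is, for $f=F$. By \eqref{sc} and Proposition~\ref{sumrule} it holds for strings. This $k$ is nondecreasing on $\R$, so $F$ is admissible. The Reduction Theorem extends the inequality to step functions, and Lemma~\ref{approx} to all $H$.

Optimality was shown in Examples~\ref{E1} and~\ref{E3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $p=2$ use \eqref{HS}. The other cases are as follows.
\begin{itemize}
\item \emph{Lower bound, $p\le1$.} Combine Lemma~\ref{easy}(i),(ii) with Corollary~\ref{redp}. Equality holds in Example~\ref{E2} with $\epsilon=0$.
\item \emph{Lower bound, $2<p<4$, and upper bound, $1<p<2$.} These are contained in Corollary~\ref{detp}. Example~\ref{E3} shows that they are optimal, and that $C_p=\infty$ for $p\le1$.
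\item \emph{Lower bound, $p\ge4$.} Take $k(s)=ps^{p-2}$ in Theorem~\ref{T1}(i). Equality holds in Example~\ref{E1}. Note that $2\gamma_2=4$.
\item \emph{Upper bound, $p\ge\frac52$.} For strings we have $\tr K_\varphi^p\le\gamma_pI_p(\varphi)$. If $p<3$, this follows from Corollary~\ref{gradp} and $h_3\le\Omega$. If $p\ge3$, it follows from Theorem~\ref{T1}(ii), since $K_\varphi\ge0$. Corollary~\ref{redp} gives $C_p\le\gamma_p$, and Example~\ref{E3} gives equality.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $H$ be diagonal. By \eqref{diag} and Lemmas~\ref{easy}(i) and~\ref{approx}, we have $S_p\ge pI_p$ for $p\le2$ and $p\ge4$, and $S_p\le pI_p$ for $2\le p\le4$. For $p=2$ and $p=4$ these are equalities, and $p=2\gamma_{p/2}$. For the other $p\in(1,6)$, Corollary~\ref{detp} gives the opposite bound with constant $2\gamma_{p/2}$.

Let $p\ge6$, and let $\varphi$ be a string. Since $tw(t)=\int_t^\infty(s\varphi(s))^2\,ts^{-2}ds$, Jensen's inequality gives $I_{p/2}(\varphi)\le\hat I_{p/2}(\varphi)$. By Theorem~\ref{T2}, $\tr K_\varphi^{p/2}\le\gamma_{p/2}\hat I_{p/2}(\varphi)$. Using \eqref{diag} and Lemma~\ref{approx} once more, we get $S_p\le2\gamma_{p/2}I_p$.

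All bounds are optimal by Examples~\ref{E1} and~\ref{E3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma~\ref{easy}(iii), the integral in Corollary~\ref{gradp} is at most $(1-\theta_p)I_p(\varphi)$. The factor $p(p-2)(2p-5)$ is positive for $1<p<2$ and negative for $2<p<\frac52$. So Corollary~\ref{redp} gives $c_p\ge M_p$ and $C_p\le M_p$, respectively. The strict inequalities were shown in Examples~\ref{E2} and~\ref{E4}.
\end{proof}

\appendix

\section{Approximation by finite Hamiltonians}

We use de~Branges' inverse spectral theorem in the following form, see \cite{dB} and \cite[Chapters~5, 6]{Rem}. The map from $H$ to its Weyl coefficient $q_H$ is a bijection between Hamiltonians on $[0,\infty)$ with $\tr H=1$ and Nevanlinna functions, including the constant $\infty$. Locally uniform convergence of $q_H$ is equivalent to locally uniform convergence of $\int_0^tH$. Real rational functions correspond to finite Hamiltonians, and odd functions to diagonal ones. If $q_H$ is meromorphic, its poles are the eigenvalues of $A_H$. If $H$ is constant and of rank one near $\infty$, then $q_H$ is meromorphic, and $q_H(0)=0$ exactly when $h_1=0$ near $\infty$.

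\begin{proof}[Proof of Lemma \ref{approx}]
\step1 The operator belonging to $H|_{(a,c)}$ is the compression of $B_H$ to $(a,c)$. As $c\nearrow b$, its positive and its negative min-max values converge monotonically to those of $B_H$, and the diagrams increase to $\D_H$. So both sides of the inequality converge. We may thus assume that $H$ is defined on $[0,\infty)$, has trace $1$, and equals $\diag(0,1)$ near $\infty$.

\step2 Now
\[
q_H(z)=\alpha z+\sum_j\alpha_j\Big(\frac1{\lambda_j-z}-\frac1{\lambda_j}\Big),\qquad\alpha\ge0,\ \alpha_j>0 .
\]
Omit the terms with $|\lambda_j|>n$, and let $H_n$ be the corresponding Hamiltonian. It is finite, satisfies our standing assumptions, and is diagonal if $H$ is. Clearly $\tr f(B_{H_n})\to\tr f(B_H)$.

For each $t$ we have $m_n(t)\to m(t)$ and $\liminf w_n(t)\ge w(t)$. Hence $\one_{\D_H}\le\liminf\one_{\D_{H_n}}$, and Fatou's lemma gives $\I_\Psi(H)\le\liminf\I_\Psi(H_n)$. By \eqref{HS}, $|\D_{H_n}|\to|\D_H|$. So the indicator functions converge in $L^1$. As $y_1y_2\le|\D_{H_n}|$ on $\D_{H_n}$, it follows that $\I_\Psi(H_n)\to\I_\Psi(H)$ whenever $\Psi'$ is bounded on bounded sets. This reduces all assertions to finite Hamiltonians.

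\step3 On each bounded interval of constancy of a finite Hamiltonian, perturb the rank one matrix so that $h_1h_2\neq0$. After a change of variable the result has the form $H_\varphi$. When the perturbation tends to $0$, the operators converge in norm with bounded rank, and $m$ and $w$ converge uniformly. The argument of the previous step applies again.
\end{proof}

\section{Removing sign changes}

\begin{proof}[Proof of Lemma \ref{adm}]
We use the notation and the formulae \eqref{ode}--\eqref{quad} from the beginning of Section~3, with $\lambda=i\nu$.

\step1 Let $k(s)=-(1+\nu^2s^2)^{-1}$ with $\nu>0$, so that $\tr f(K_\varphi)=-\nu^{-2}\log|D|$. Form $P,Q,R,Z$ from the solution $(u,v)$ for $\varphi$, and $\tilde P,\tilde Q,\tilde R,\tilde Z$ from the solution $(\tilde u,\tilde v)$ for $|\varphi|$. By \eqref{quad} we have $Z\ge0$, $\tilde Z\le0$ and $\tilde R\ge0$.

If $\varphi\ge0$, then also $R\ge0$, and \eqref{green} gives
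\[
X=-\operatorname{Re}\frac{u\tilde v}{i\nu D}=\frac{Z\tilde R-R\tilde Z}{\nu|D|^2}\ge0 .
\]
This is (A). For (B) put $W:=Q\tilde P+P\tilde Q-2|R|\tilde R-2Z\tilde Z$. By \eqref{quad},
\[
W'=-4\nu\tilde Z\,\big(|\varphi R|-\varphi R\big)+2\tilde R\,\big(2\nu|\varphi|Z-|R|'\big)\ge0 .
\]
Since $W(0)=|\det(1-\lambda K_{|\varphi|})|^2$ and $W(T)=|\det(1-\lambda K_\varphi)|^2$, property (B) follows.

Adding a constant to $k$ affects neither (A) nor (B), because $\ell_t\perp r_t$ and by \eqref{HS}. Both properties are also preserved under positive mixtures. For $2<p<4$ the function $|s|^{p-2}$ is a positive mixture of the functions $1-(1+\nu^2s^2)^{-1}$. For $0<p<2$ the function $-(s^2+\epsilon)^{p/2-1}$ is a positive mixture of the functions $-(1+\nu^2s^2)^{-1}$. This proves the lemma for $p<4$.

\step2 We show that $\langle G_{i\nu}\ell_s,\ell_t\rangle$ and $\langle G_{i\nu}r_s,r_t\rangle$ are positive definite functions of $\nu\in\R$. By reflection it suffices to treat the first one. The argument is a discrete Feynman--Kac expansion.

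Include $s,t$ among the points $t_1,\dots,t_N$. Then $K_\varphi=\sum_j\omega_j\,\ell_{t_j}\otimes\ell_{t_j}$ with real $\omega_j$. Put $\omega:=\diag(\omega_j)$ and $M:=(\min\{t_i,t_j\})_{i,j}$. The resolvent identity gives
\[
\big(\langle G_{i\nu}\ell_{t_i},\ell_{t_j}\rangle\big)_{i,j}=(M^{-1}-i\nu\omega)^{-1}.
\]
The matrix $M^{-1}$ is tridiagonal. Write it as $M_0-M_1$, where $M_0$ is its diagonal part; then $M_1$ has nonnegative entries. The matrices $M_0\pm M_1$ are unitarily equivalent and positive definite, so $M_0^{-1}M_1$ has spectral radius less than $1$. Therefore
\[
(M^{-1}-i\nu\omega)^{-1}=\sum_{n\ge0}\big[(M_0-i\nu\omega)^{-1}M_1\big]^n(M_0-i\nu\omega)^{-1}.
\]
Each function $(c-i\nu\omega_j)^{-1}$ with $c>0$ is positive definite, and so are sums and products of such functions. The claim follows.

\step3 From now on let $k(s)=|s|^{p-2}$ with $p\ge4$, and write $X[\varphi]$ to indicate the step function. We claim that
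\begin{equation}\label{mono}
\psi\le\varphi,\quad|\psi|=|\varphi|\qquad\Longrightarrow\qquad X[\psi]\le X[\varphi].
\end{equation}
Fix $t$, and consider the step function that equals $\varphi$ on $(0,\tau)$ and $\psi$ on $(\tau,T)$. For $\tau<t$, linearising the Riccati equation for $u/v$ gives
\[
\partial_\tau\frac{u(t)}{v(t)}=2\lambda(\varphi-\psi)(\tau)\,\frac{u(\tau)v(\tau)}{v(t)^2}.
\]
By \eqref{green} this means that
\[
\partial_\tau\langle G_\lambda\ell_t,r_t\rangle=2\lambda^2(\varphi-\psi)(\tau)\,\langle G_\lambda\ell_\tau,\ell_t\rangle\langle G_\lambda r_\tau,r_t\rangle .
\]
By reflection the same formula holds for $\tau>t$.

Let $\varsigma$ be the difference of the spectral measures of the pair $(\ell_t,r_t)$ for $\varphi$ and for $\psi$. It is a signed measure with finite support. Integrating over $\tau$, and using the previous step and Bochner's theorem, we find a finite positive measure $\varpi$ with
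\[
\int\frac{d\varsigma(s)}{1-i\nu s}=-\nu^2\int e^{i\nu z}\,d\varpi(z),\qquad\nu\in\R .
\]
The Fourier transform of $\varpi$ is rational and bounded, so $\varpi$ has moments of all orders. The last display is the case $\eta(z)=e^{i\nu z}$ of the identity
\[
\int\!\!\int_0^\infty\eta(sy)e^{-y}\,dy\,d\varsigma(s)=\int\eta''\,d\varpi .
\]
By Fourier inversion and approximation, this identity holds for all $\eta\in C^2$ such that $\eta''$ grows at most polynomially. For $\eta(z)=|z|^{p-2}$ it gives $\Gamma(p-1)\int|s|^{p-2}d\varsigma\ge0$. This is \eqref{mono}.

\step4 Since $k$ is even, $X[-\varphi]=-X[\varphi]$. Thus \eqref{mono} implies (A). For (B) put
\[
\varphi^\tau:=|\varphi|\one_{(0,\tau)}+\varphi\one_{(\tau,T)},\qquad
\psi^\tau:=-\varphi\one_{(0,\tau)}-|\varphi|\one_{(\tau,T)} .
\]
By Lemma~\ref{var}(i) and \eqref{mono},
\[
\frac d{d\tau}\big[\tr f(K_{\varphi^\tau})-\tr f(K_{\psi^\tau})\big]=2(|\varphi|-\varphi)(\tau)\,\big(X[\varphi^\tau]-X[\psi^\tau]\big)(\tau)\ge0 .
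\]
Since $f$ is even, integration over $(0,T)$ gives $2\big[\tr f(K_{|\varphi|})-\tr f(K_\varphi)\big]\ge0$.
\end{proof}

\end{document}
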